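\documentclass[11pt,a4paper,oneside,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ram}{\mathrm{Ram}}
\newcommand{\Gk}{G^{(k)}_{n,p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Colouring the cliques of a random graph from lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

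\begin{document}

\begin{abstract}
We study the Ramsey property of random graphs in which the coloured objects are the cliques of order $s\ge3$, and one looks for a clique of order $t$ whose $s$-cliques all have one colour. We prove that the list-colouring version of this property has its threshold at $n^{-2/(s+t-1)}$, for all $t>s$ and every list size, and we find the corresponding threshold in random hypergraphs of every uniformity.

The lower bound also applies to the usual Ramsey property. The upper bound holds for almost every choice of lists from a palette of bounded size. For identical lists in random graphs, it remains open.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $r\ge2$ and $t>s\ge1$ be integers. We write $G\in\Ram(s,t,r)$ if, however the $s$-cliques of the graph $G$ are coloured with $r$ colours, some $t$-clique is \emph{monochromatic}, meaning that all of its $s$-element subsets have the same colour. Large complete graphs have this property, by Ramsey's theorem for $s$-sets~\cite{Ram30}. Ne\v{s}et\v{r}il and R\"odl~\cite{NesRod77} proved that some graphs without a $(t+1)$-clique have it too.

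When vertices or edges are coloured, the density at which the binomial random graph $G_{n,p}$ acquires this property has been known for thirty years.

\begin{thm}[\L uczak--Ruci\'nski--Voigt~\cite{LucRucVoi92}, R\"odl--Ruci\'nski~\cite{RodRuc93,RodRuc95}]
\label{thm:classical}
Let $s\in\{1,2\}$, $t\ge3$, and $r\ge2$. For some positive constants $c_0$ and $c_1$,
\[
\lim_{n\to\infty}\Pr\bigl(G_{n,p}\in\Ram(s,t,r)\bigr)=
\begin{cases}
1, & p\ge c_1\cdot n^{-2/(s+t-1)},\\
0, & p\le c_0\cdot n^{-2/(s+t-1)}.
\end{cases}
\]
\end{thm}

The exponent marks the point where an average $s$-clique lies in a constant number of $t$-cliques. The same rule governs edge-colourings of random hypergraphs that avoid a monochromatic clique. There the $1$-statement is due to Conlon and Gowers~\cite{ConGow16} and to Friedgut, R\"odl, and Schacht~\cite{FriRodSch10}, and the $0$-statement to Nenadov, Person, \v{S}kori\'c, and Steger~\cite{NenPerSkoSte17}. Conlon's survey~\cite{Con26} gives a recent account of the area.

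It is natural to ask whether the rule survives when triangles or larger cliques are coloured. As far as we know, neither half of Theorem~\ref{thm:classical} has appeared in the literature for any $s\ge3$, and a new difficulty arises there. At the predicted density, the $s$-cliques outnumber the edges by a factor of order
\[
n^{(s-2)(t-2)/(s+t-1)},
\]
so a colouring carries far more information than the random graph itself. This defeats the union bounds on which the known proofs of the $1$-statement rest.

We answer the question for the list-colouring version of the property. For edge-colourings, this version was introduced by Alon, Buci\'c, Kalvari, Kuperwasser, and Szab\'o~\cite{AloBucKalKupSza21}, and its threshold in $G_{n,p}$ was found by Kuperwasser and Samotij~\cite{KupSam}.

\begin{dfn}[List-Ramsey]
We write $G\in\Ram_\ell(s,t,r)$ if one can give each $s$-clique of $G$ a list of $r$ colours so that every colouring of the $s$-cliques from their lists has a monochromatic $t$-clique.
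\end{dfn}

\begin{thm}[Graphs]
\label{thm:graphs}
Let $t>s\ge3$ and $r\ge2$. For some positive constants $c_0$ and $c_1$,
\[
\lim_{n\to\infty}\Pr\bigl(G_{n,p}\in\Ram_\ell(s,t,r)\bigr)=
\begin{cases}
1, & p\ge c_1\cdot n^{-2/(s+t-1)},\\
0, & p\le c_0\cdot n^{-2/(s+t-1)}.
\end{cases}
\]
\end{thm}

We prove both halves for the binomial random $k$-uniform hypergraph $\Gk$. A \emph{$j$-clique} of a $k$-graph is a set of $j$ vertices all of whose $k$-subsets are edges; when $j<k$, every $j$-set qualifies. With this convention, the definitions above make sense for $k$-graphs. Throughout the paper,
\begin{equation}
\label{eq:parameters}
k\ge2,\qquad s\ge3,\qquad t\ge\max\{k,s+1\},\qquad
\alpha\coloneqq\frac{\binom tk-\binom sk}{t-s}.
\end{equation}
For $k=2$ we get $\alpha=(s+t-1)/2$. Using identical lists, or discarding colours from the lists, shows that
\begin{equation}
\label{eq:inclusions}
\Ram(s,t,r)\subseteq\Ram_\ell(s,t,r)\subseteq\Ram_\ell(s,t,2).
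\end{equation}
Theorem~\ref{thm:graphs} is therefore contained in the next two results.

\begin{thm}[$0$-statement]
\label{thm:zero}
For all $k,s,t$ as in~\eqref{eq:parameters}, there is a constant $c_0>0$ such that, if $p\le c_0\cdot n^{-1/\alpha}$, then a.a.s.\ $\Gk\notin\Ram_\ell(s,t,2)$.
\end{thm}

\begin{thm}[$1$-statement]
\label{thm:one}
Let $k,s,t$ be as in~\eqref{eq:parameters}, let $r\ge2$, and put $m\coloneqq\binom ts(r-1)+1$. Give the $s$-cliques of $\Gk$ independent, uniformly random $r$-element subsets of $\{1,\dotsc,m\}$ as lists. There is a constant $c_1$ such that, if $p\ge c_1\cdot n^{-1/\alpha}$, then a.a.s.\ every colouring from these lists has a monochromatic $t$-clique.
\end{thm}

\subsection{Corollaries and an open case}

By~\eqref{eq:inclusions}, Theorem~\ref{thm:zero} gives the predicted lower bound for the usual property.

\begin{cor}
For all $t>s\ge3$, there is a constant $c_0>0$ such that, if $p\le c_0\cdot n^{-2/(s+t-1)}$, then a.a.s.\ the $s$-cliques of $G_{n,p}$ can be coloured red and blue with no monochromatic $t$-clique.
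\end{cor}

When the coloured sets are no larger than the edges, the usual property and the list property have the same threshold.

\begin{cor}
\label{cor:small-s}
Let $k,s,t$ be as in~\eqref{eq:parameters}, with $s\le k$, and let $r\ge2$. For some positive constants $c_0$ and $c_1$, both $\Ram(s,t,r)$ and $\Ram_\ell(s,t,r)$ hold a.a.s.\ in $\Gk$ when $p\ge c_1\cdot n^{-1/\alpha}$, and both fail a.a.s.\ when $p\le c_0\cdot n^{-1/\alpha}$.
\end{cor}

For $s=k$, this extends the lower bound of~\cite{NenPerSkoSte17} to lists. The agreement of the two thresholds contrasts with the situation in complete hypergraphs, where list Ramsey numbers grow much more slowly than the usual ones~\cite{AloBucKalKupSza21}.

We do not determine the threshold of the usual property when $s>k$. Theorem~\ref{thm:one} needs a palette of $m>r$ colours, and its proof depends on the lists being random. We expect that identical lists behave in the same way.

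\begin{conj}
Theorem~\ref{thm:classical} holds for all $t>s\ge3$.
\end{conj}

\subsection{Organization of the paper}

Section~\ref{sec:outline} reduces Theorem~\ref{thm:zero} to two lemmas, which are proved in Sections~\ref{sec:prob} and~\ref{sec:det}. Section~\ref{sec:random-lists} contains the proofs of Theorem~\ref{thm:one} and Corollary~\ref{cor:small-s}, and can be read directly after Section~\ref{sec:outline}.

\section{Outline of the proof}
\label{sec:outline}

When $p=\Theta(n^{-1/\alpha})$, the expected number of $j$-cliques in $\Gk$ has order $n^{\varphi(j)}$, where
\[
\varphi(j)\coloneqq j-\frac1\alpha\binom jk .
\]
Both halves of the argument use the shape of this function.

\begin{fact}
\label{fact:phi}
We have $0=\varphi(0)<\varphi(1)<\dotsb<\varphi(s)=\varphi(t)$. Moreover, $\varphi(j)>\varphi(t)$ whenever $s<j<t$.
\end{fact}

\begin{proof}
Note that $\varphi(j+1)-\varphi(j)=1-\binom{j}{k-1}/\alpha$ and that $\alpha$ is the mean of $\binom{j}{k-1}$ over $s\le j\le t-1$. Hence $\varphi$ is concave and $\varphi(s)=\varphi(t)$. If $t\ge s+2$, then $\varphi$ is not constant between $s$ and $t$, because $\binom{t-1}{k-1}>\binom{t-2}{k-1}$. This proves the second assertion.

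For the first, it suffices to check that $\binom{s-1}{k-1}<\alpha$. The left-hand side vanishes if $s<k$. Otherwise it is smaller than $\binom{s}{k-1}$, which is at most $\alpha$.
\end{proof}

For the $0$-statement, we show that every minimal obstacle to colouring is too dense to occur. This scheme goes back to R\"odl and Ruci\'nski~\cite{RodRuc93}; see also~\cite{NenSte16}. We use it in the form given in~\cite{KupSam}, where one bounds only the density of the whole obstacle and not that of its subgraphs. It is convenient to treat an obstacle as a family of vertex sets.

\begin{dfn}
Let $\cL$ be a finite family of $b$-sets and let $1\le a\le b$. We write $\partial_a\cL$ for the family of $a$-sets that lie in a member of $\cL$. A colouring of $\partial_a\cL$ is \emph{good} if each member of $\cL$ has two $a$-subsets of different colours. We call $\cL$ an \emph{$a$-obstruction} if there are lists of two colours on $\partial_a\cL$ from which no good colouring can be chosen.
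\end{dfn}

\begin{dfn}
For a family $\cK$ of $t$-sets, let $\gen\cK$ be the $k$-graph with vertex set $\bigcup\cK$ and edge set $\partial_k\cK$. We call $\cK$ \emph{linked} if any two of its members are joined by a sequence of members in which consecutive sets share at least $s$ elements.
\end{dfn}

We write $v_H$ and $e_H$ for the numbers of vertices and edges of $H$.

\begin{lemma}[The Probabilistic Lemma]
\label{lem:prob}
There is a constant $c_0>0$ such that, if $p\le c_0\cdot n^{-1/\alpha}$, then a.a.s.\ every linked family $\cK$ of $t$-cliques of $\Gk$ satisfies $e_{\gen\cK}\le\alpha\cdot v_{\gen\cK}$.
\end{lemma}

\begin{lemma}[The Deterministic Lemma]
\label{lem:det}
If a family $\cK$ of $t$-sets is an inclusion-minimal $s$-obstruction, then $\cK$ is linked and $e_{\gen\cK}>\alpha\cdot v_{\gen\cK}$.
\end{lemma}

If $\Gk\in\Ram_\ell(s,t,2)$, then its $t$-cliques form an $s$-obstruction, which contains a minimal one. Theorem~\ref{thm:zero} thus follows from the two lemmas.

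For the $1$-statement, we take the union bound over the randomness of the lists, of which there is a constant amount for each $s$-clique. Of the random hypergraph we need only a few subgraph counts. The use of random lists for this purpose is due to Alon~\cite{Alo00}. Its combination with hypergraph containers is due to Saxton and Thomason~\cite{SaxTho15}, and it was applied to list Ramsey numbers in~\cite{AloBucKalKupSza21}.

\section{Proof of the Probabilistic Lemma}
\label{sec:prob}

We adapt the exploration process of~\cite[Section~3]{KupSam}. There is one new point. Adding a single edge may now create many cliques at which the process could continue, and we have to bound their number.

Define the \emph{excess} of a $k$-graph $H$ by $x(H)\coloneqq e_H-\alpha v_H$. It is always an integer multiple of $\eta\coloneqq1/(t-s)$. The complete $k$-graph on $t$ vertices has excess $-\beta$, where $\beta\coloneqq\alpha\varphi(t)>0$. Call an $s$-set a \emph{face} of $H$ if it lies in a $t$-clique of $H$.

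Let $\cK$ be a linked family of $t$-subsets of $\{1,\dotsc,n\}$ with $x(\gen\cK)>0$. We choose members $Q_0,Q_1,\dotsc$ of $\cK$ and write $H_i\coloneqq\gen{\{Q_0,\dotsc,Q_i\}}$. The faces of $H_i$ are listed in the order in which they became faces, with ties broken lexicographically. In particular, the list for $H_i$ is an initial segment of the list for $H_{i+1}$.

The first member $Q_0$ is arbitrary. Given $H_i\ne\gen\cK$, call $Q\in\cK$ \emph{fresh} if $Q\cap V(H_i)$ is a face of $H_i$, and call this face the \emph{root} of $Q$.
\begin{itemize}
\item If there is a fresh member, let $Q_{i+1}$ be one whose root comes first in the list. This is a \emph{fresh step}.
\item Otherwise, let $Q_{i+1}$ be a member that is not a clique of $H_i$ and has more than $s$ vertices in $V(H_i)$. This is a \emph{tangled step}.
\end{itemize}
One of the two options is always available. Indeed, some but not all members of $\cK$ are cliques of $H_i$. As $\cK$ is linked, some member that is not a clique of $H_i$ shares at least $s$ vertices with one that is. Either it is fresh or it has more than $s$ vertices in $V(H_i)$.

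We stop at the first index $\tau$ for which $x(H_\tau)>0$ or $v_{H_\tau}\ge\log n$. Such an index exists, since every step adds an edge and $x(\gen\cK)>0$. Let $\cS$ be the set of all $k$-graphs $H_\tau$ that can arise in this way.

\begin{claim}
\label{claim:excess}
A fresh step leaves the excess unchanged, and a tangled step raises it by at least $\eta$. Consequently, there are at most $\Gamma\coloneqq\beta/\eta+1$ tangled steps, and every $S\in\cS$ satisfies either $x(S)\ge\eta$, or both $x(S)\ge-\beta$ and $v_S\ge\log n$.
\end{claim}

\begin{proof}
A fresh step adds $t-s$ vertices and exactly $\binom tk-\binom sk=\alpha(t-s)$ edges. Consider a tangled step with $|Q_{i+1}\cap V(H_i)|=j$. If $j=t$, it adds at least one edge and no vertices. If $s<j<t$, it raises the excess by at least
\[
\binom tk-\binom jk-\alpha(t-j)=\alpha\bigl(\varphi(j)-\varphi(t)\bigr),
\]
which is positive by Fact~\ref{fact:phi}, and hence at least $\eta$. The rest follows from $x(H_0)=-\beta$ and the stopping rule.
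\end{proof}

\begin{claim}
\label{claim:faces}
Every $S\in\cS$ has at most $Mv_S$ faces, where $M\coloneqq2^{(\Gamma+2)t}$.
\end{claim}

\begin{proof}
Let $B$ be the union of $Q_0$ and the members chosen in tangled steps, so that $|B|\le(\Gamma+1)t$. For a vertex $u$ of $S$, let $i(u)$ be the least $i$ with $u\in Q_i$. Take a $t$-clique $R$ of $S$ and a vertex $u\in R$ with $i(u)$ largest. We show that $R\subseteq Q_{i(u)}\cup B$. The claim then follows, as every face is a subset of one of $v_S$ sets of size at most $(\Gamma+2)t$.

Let $w\in R\setminus\{u\}$. Since $t\ge k$, the vertices $u$ and $w$ lie in a common edge, and thus in a common $Q_i$. Take the least such $i$. If $i=0$ or $Q_i$ was chosen in a tangled step, then $w\in B$.

Suppose that $Q_i$ was fresh. Its root lies in a $t$-clique of $H_{i-1}$, so by the minimality of $i$ it does not contain both $u$ and $w$. Hence $i\in\{i(u),i(w)\}$. Since $i(w)\le i(u)\le i$, we get $i=i(u)$, and so $w\in Q_{i(u)}$.
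\end{proof}

\begin{claim}
\label{claim:count}
There is a constant $L$ such that, for every $v$, at most $(Ln)^v$ members of $\cS$ have $v$ vertices.
\end{claim}

\begin{proof}
We first observe that the positions of the roots of successive fresh steps form a non-decreasing sequence. Suppose that a fresh step is taken from $H_i$, and that a later fresh step chooses a member $Q$ whose root $F$ has an earlier position. Then $F$ is already a face of $H_i$, and $Q\cap V(H_i)=F$. So $Q$ was fresh for $H_i$, contrary to the choice made at that step.

Each fresh step adds a vertex, so $\tau\le v+\Gamma$. The sequence $Q_0,\dotsc,Q_\tau$ can be reconstructed from the following data:
\begin{enumerate}[label=(\alph*)]
\item the $v$ vertices in order of appearance, with at most $n^v$ choices;
\item the number of steps and the type of each, with at most $2^{v+\Gamma+1}$ choices;
\item the set $Q_{i+1}\cap V(H_i)$ for each tangled step, with at most $(v+1)^{t\Gamma}$ choices in total;
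\item the positions of the roots.
\end{enumerate}
By Claim~\ref{claim:faces}, the last item is a non-decreasing sequence in $\{1,\dotsc,Mv\}$. Its length is at most $v$ and is determined by (b), so there are at most $2^{(M+1)v}$ choices for it. The product of the four bounds is at most $(Ln)^v$ for a suitable $L$.
\end{proof}

If the conclusion of the lemma fails, then $\Gk$ contains a member of $\cS$. This event is increasing, so we may assume that $p=c_0n^{-1/\alpha}$. Choose $c_0>0$ so that $Lc_0^\alpha\le e^{-1-\beta/\alpha}$. Since $p^{e_S}=p^{\alpha v_S}\cdot p^{x(S)}$, Claims~\ref{claim:excess} and~\ref{claim:count} give
\[
\sum_{S\in\cS}p^{e_S}
\le p^\eta\sum_{v\ge1}(Lc_0^\alpha)^v+p^{-\beta}\sum_{v\ge\log n}(Lc_0^\alpha)^v
\le p^\eta+\frac{2c_0^{-\beta}}{n}=o(1).
\]
This proves Lemma~\ref{lem:prob}.

\section{Proof of the Deterministic Lemma}
\label{sec:det}

Fix an inclusion-minimal $s$-obstruction $\cK$ consisting of $t$-sets, together with lists that witness this, and let $C\coloneqq\gen\cK$. The family $\cK$ is linked. Otherwise it splits into two nonempty parts whose members have no $s$-subset in common, and these parts can be coloured separately.

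It remains to prove that the average degree of $C$ exceeds $k\alpha$. For a vertex $v$ of $C$, let
\[
\cK_v\coloneqq\{Q\setminus\{v\}:v\in Q\in\cK\},
\]
and note that $\deg_C(v)=|\partial_{k-1}\cK_v|$. We show that $\cK_v$ is itself an obstruction, and that obstructions have large shadows. This suffices unless $k=2$ and $t=s+1$, where a regular graph has to be excluded separately.

\subsection{Some tools}

\begin{lemma}
\label{lem:link}
For every vertex $v$ of $C$, the family $\cK_v$ is an $(s-1)$-obstruction.
\end{lemma}

\begin{proof}
Suppose not. By minimality, the members of $\cK$ that avoid $v$ have a good colouring from the lists, and it involves no $s$-set containing $v$. Give each $F\in\partial_{s-1}\cK_v$ the list of $F\cup\{v\}$, choose a good colouring for $\cK_v$, and transfer it to the sets $F\cup\{v\}$. Colour the remaining $s$-sets arbitrarily from their lists. The result is a good colouring for $\cK$, a contradiction.
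\end{proof}

The next lemma is the list form of a criterion of Lov\'asz~\cite{Lov70} for $2$-colourability.

\begin{lemma}
\label{lem:hall}
Suppose that $|\partial_a\cL'|>|\cL'|$ for every nonempty $\cL'\subseteq\cL$. Then a good colouring of $\partial_a\cL$ can be chosen from any lists of size two, even if the colour of one $a$-set is prescribed from its list.
\end{lemma}

\begin{proof}
Let $F_0$ be the prescribed set. By Hall's theorem, we may choose distinct $a$-sets $\psi(Q)\subseteq Q$, for $Q\in\cL$, all different from $F_0$. Colour the $a$-sets outside the image of $\psi$ first, giving $F_0$ its prescribed colour.

Suppose that the family $\cL'$ of those $Q$ for which $\psi(Q)$ is still uncoloured is nonempty. Exactly $|\cL'|$ sets are uncoloured, and $|\partial_a\cL'|>|\cL'|$. So some $Q\in\cL'$ has an $a$-subset that is already coloured. Give $\psi(Q)$ a different colour, and repeat.
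\end{proof}

We also use Lov\'asz's form of the Kruskal--Katona theorem.

\begin{thm}[{\cite[Problem~13.31]{Lov79}}]
\label{thm:KK}
If $\cL$ is a family of $b$-sets and $|\cL|=\binom yb$ for a real number $y\ge b$, then $|\partial_j\cL|\ge\binom yj$ for all $1\le j\le b$.
\end{thm}

\begin{cor}
\label{cor:shadow}
If a family $\cL$ of $b$-sets is an $a$-obstruction and $a<b$, then $|\partial_j\cL|\ge\binom{a+b}{j}$ for all $1\le j\le b$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:hall}, some nonempty $\cL'\subseteq\cL$ has $|\partial_a\cL'|\le|\cL'|$. Write $|\cL'|=\binom yb$ with $y\ge b$. Theorem~\ref{thm:KK} gives $\binom ya\le\binom yb$. The ratio
\[
\binom yb\Big/\binom ya=\prod_{i=a}^{b-1}\frac{y-i}{i+1}
\]
is strictly increasing in $y\ge b$, and it equals $1$ at $y=a+b$. Hence $y\ge a+b$, and a second application of Theorem~\ref{thm:KK} finishes the proof.
\end{proof}

\subsection{Uniformity at least three}

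Suppose that $k\ge3$. By Lemma~\ref{lem:link} and Corollary~\ref{cor:shadow}, every vertex of $C$ has degree at least $\binom{s+t-2}{k-1}$. The next claim therefore settles this case.

\begin{claim}
If $k\ge3$, then $\binom{s+t-2}{k-1}>k\alpha$.
\end{claim}

\begin{proof}
Write $(y)_j\coloneqq y(y-1)\dotsm(y-j+1)$. After multiplying by $(k-1)!$, the assertion reads
\begin{equation}
\label{eq:falling}
(s+t-2)_{k-1}>\frac{(t)_k-(s)_k}{t-s}.
\end{equation}

\medskip
\noindent\textit{Case 1. $s\ge k$.}
Vandermonde's identity and a telescoping sum give
\begin{align*}
(s+t-2)_{k-1}&=\sum_{i=0}^{k-1}\binom{k-1}{i}(t)_i\,(s-2)_{k-1-i},\\
\frac{(t)_k-(s)_k}{t-s}&=\sum_{i=0}^{k-1}(t)_i\,(s-i-1)_{k-1-i}.
\end{align*}
For $i\ge2$, each term of the first sum is at least the corresponding term of the second. For $i=1$, the first exceeds the second by $(k-2)t\cdot(s-2)_{k-2}$. For $i=0$, it falls short by $(k-1)\cdot(s-2)_{k-2}$. Since $(s-2)_{k-2}>0$ and $(k-2)t>k-1$, inequality~\eqref{eq:falling} follows.

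\medskip
\noindent\textit{Case 2. $s<k$.}
Now $(s)_k=0$. Dividing by $(t-1)_{k-1}$ turns~\eqref{eq:falling} into
\[
\prod_{i=1}^{k-1}\frac{s+t-1-i}{t-i}>\frac{t}{t-s}.
\]
Every factor on the left exceeds $1$, and there are at least $s$ factors. The product of the first $s$ equals
\[
\frac{(s+t-2)_{s-2}}{(t-2)_{s-2}}\cdot\frac{t}{t-s},
\]
which exceeds $t/(t-s)$ because $s\ge3$.
\end{proof}

\subsection{Graphs}

Suppose now that $k=2$, so that $k\alpha=s+t-1$. Corollary~\ref{cor:shadow} only shows that the degrees in $C$ are at least $s+t-2$. We improve on this with two claims.

\begin{claim}
\label{claim:middle}
For $a\ge2$, the $(a+1)$-subsets of a $(2a+1)$-set do not form an $a$-obstruction.
\end{claim}

\begin{proof}
The incidence graph between the $a$-subsets and the $(a+1)$-subsets is connected and $(a+1)$-regular. Hence $|\partial_a\cL'|>|\cL'|$ for every nonempty proper subfamily $\cL'$ of the $(a+1)$-subsets.

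Suppose first that the lists are not all equal. By connectivity, some $(a+1)$-set $Q$ has two $a$-subsets with different lists. Give one of them a colour that is missing from the list of the other. This takes care of $Q$, and Lemma~\ref{lem:hall} takes care of the remaining $(a+1)$-sets.

We may thus assume that every list consists of red and blue. Split the ground set into $X=\{x_0,x_1,\dotsc,x_a\}$ and $Y=\{y_1,\dotsc,y_a\}$, and call $|F\cap Y|$ the \emph{level} of a set $F$. Colour an $a$-set red if its level is even and blue if it is odd, with these exceptions:
\begin{itemize}
\item the set $F_0\coloneqq X\setminus\{x_0\}$ is blue;
\item the sets $F_i\coloneqq(X\setminus\{x_0,x_i\})\cup\{y_i\}$, for $1\le i\le a$, are red.
\end{itemize}
We check that every $(a+1)$-set $Q$ sees both colours.

If $Q$ has level $0$, then $Q=X$. It contains the blue set $F_0$ and the red set $X\setminus\{x_1\}$.

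If $Q$ has level $1$, write $Q=(X\setminus\{x\})\cup\{y_i\}$. When $x=x_0$, it contains $F_0$ and $F_i$. When $x\ne x_0$, it contains the red set $X\setminus\{x\}$, and at most one of its $a\ge2$ subsets of size $a$ and level $1$ is red.

If $Q$ has level $2$, it contains a red $a$-set of level $2$. Its two $a$-subsets of level $1$ have the same intersection with $X$, so at most one of them is exceptional, and the other is blue.

If $Q$ has level $j\ge3$, it contains $a$-sets of levels $j$ and $j-1$, and none of these is exceptional.
\end{proof}

\begin{claim}
\label{claim:gap-two}
For $a\ge2$ and $b\ge a+2$, the $b$-subsets of an $(a+b+1)$-set do not form an $a$-obstruction.
\end{claim}

\begin{proof}
Suppose that $b\ge5$. Then $\binom ba\ge\binom b2\ge2b\ge a+b+2$. Choose the colours independently and uniformly from the lists. The expected number of monochromatic $b$-sets is at most
\[
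\binom{a+b+1}{b}\cdot2^{1-\binom ba}\le2^{a+b}\cdot2^{-(a+b+1)}<1.
\]

The remaining case is $(a,b)=(2,4)$, where we must colour the edges of $K_7$ with no monochromatic $K_4$. By Claim~\ref{claim:middle}, we can colour the edges among five of the vertices with no monochromatic triangle. Let $u$ and $w$ be the other two vertices. Colour $uw$, give every other edge at $u$ a colour different from that of $uw$, and finish arbitrarily. Each $4$-set contains either three of the first five vertices or both $u$ and $w$, so it is not monochromatic.
\end{proof}

If $t\ge s+2$, we apply Lemma~\ref{lem:link} and Claim~\ref{claim:gap-two} with $a=s-1$ and $b=t-1$. They show that every degree in $C$ exceeds $s+t-1$, as required.

Finally, let $t=s+1$, so that $k\alpha=2s$. By Lemma~\ref{lem:link} and Claim~\ref{claim:middle} with $a=s-1$, every degree in $C$ is at least $2s$. It remains to rule out that $C$ is $2s$-regular.

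Suppose that it is. A set $F\in\partial_s\cK$ is an $s$-clique of $C$, so it has at most $s+1$ common neighbours and lies in at most $s+1$ members of $\cK$. By Lemma~\ref{lem:hall}, some nonempty $\cK'\subseteq\cK$ has $|\partial_s\cK'|\le|\cK'|$. Every member of $\cK'$ has $s+1$ subsets of size $s$. Double counting now shows that each $F\in\partial_s\cK'$ lies in exactly $s+1$ members of $\cK'$.

Fix a vertex $v\in\bigcup\cK'$ and let $W$ be its closed neighbourhood in $C$, so that $|W|=2s+1$. If $v\in F\in\partial_s\cK'$, then $|W\setminus F|=s+1$, and therefore
\begin{equation}
\label{eq:all-extensions}
F\cup\{w\}\in\cK'\quad\text{for every }w\in W\setminus F.
\end{equation}
In particular, each $w\in W\setminus\{v\}$ lies together with $v$ in some $F'\in\partial_s\cK'$. Applying~\eqref{eq:all-extensions} to $F'$ shows that $w$ is adjacent to every other vertex of $W$. Thus $W$ is a clique. Since $C$ is connected and $2s$-regular, $V(C)=W$. But then Claim~\ref{claim:middle} with $a=s$ says that $\cK$ is not an $s$-obstruction. This contradiction completes the proof of Lemma~\ref{lem:det}, and with it the proof of Theorem~\ref{thm:zero}.

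\section{Random lists}
\label{sec:random-lists}

Let $K\coloneqq\binom ts$. A hypergraph is \emph{linear} if any two of its edges share at most one vertex. We need the following case of the container theorem of Saxton and Thomason~\cite[Corollary~3.6]{SaxTho15}; see also Balogh, Morris, and Samotij~\cite{BalMorSam15}. It follows from the cited statement by taking $\tau=d^{-1/K}$, since the co-degree function of a linear $K$-graph of average degree $d$ is then $O(d^{-1/K})$.

\begin{thm}[Containers]
\label{thm:containers}
For all $K\ge2$ and $\eps>0$, there is a $d_0$ with the following property. Every linear $K$-graph $\cH$ with $N$ vertices and average degree at least $d_0$ has a family of at most $e^{\eps N}$ vertex sets, called containers, such that each container spans at most $\eps\cdot e_\cH$ edges and each independent set of $\cH$ lies in a container.
\end{thm}

\subsection{A linear family of cliques}

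We shall apply Theorem~\ref{thm:containers} to the following hypergraph. Let $\cH$ be the $K$-graph whose vertices are the $s$-cliques of $\Gk$. It has one edge for each $t$-clique that shares at most $s$ vertices with every other $t$-clique, and this edge consists of the $s$-subsets of that $t$-clique. Clearly, $\cH$ is linear. Let $N$ be its number of vertices and $d$ its average degree.

\begin{lemma}
\label{lem:linear}
For every $d_0\ge1$, there is a constant $c_1$ such that, if $p=c_1n^{-1/\alpha}$, then a.a.s.\ $N=\Theta(n^{\varphi(s)})$, $d\ge d_0$, and $\sum_{F\in V(\cH)}\deg_\cH(F)^2\le3Nd^2$.
\end{lemma}

\begin{proof}
Let $\mu$ be the expected number of $s$-cliques, and put
\[
D\coloneqq\binom{n-s}{t-s}p^{\binom tk-\binom sk}=(1+o(1))\cdot\frac{c_1^{\alpha(t-s)}}{(t-s)!}.
\]
Choose $c_1$ so that $D\ge2d_0$ for large $n$. The expected number of $t$-cliques is $\mu D/K$. Call an ordered pair of $t$-cliques a \emph{book} if they share exactly $s$ vertices. The expected number of books is $(1+o(1))\mu D^2$.

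By Chebyshev's inequality, the number of copies of a fixed $k$-graph in $\Gk$ is a.a.s.\ asymptotic to its mean, provided that $n^{v_J}p^{e_J}\to\infty$ for each of its nonempty subgraphs $J$. (The calculation is the same as for graphs~\cite[Section~3.1]{JanLucRuc00}.) We check this condition for a book, which also covers $s$-cliques and $t$-cliques.

Consider an induced subgraph $J$ of a book that has $i$ of the $s$ shared vertices, and $y$ and $z$ further vertices in the two cliques. We may assume that $y\ge z$, so that $i+y\ge1$. Then $n^{v_J}p^{e_J}$ has order $n^{\varphi(i+y)+\varphi(i+z)-\varphi(i)}$. By Fact~\ref{fact:phi}, $\varphi(i+z)\ge\varphi(i)$ and $\varphi(i+y)>0$, so the exponent is positive. Hence the numbers of $s$-cliques, $t$-cliques, and books are a.a.s.\ asymptotic to their means.

For $s<j<t$, the expected number of pairs of $t$-cliques sharing exactly $j$ vertices is $O(n^{2\varphi(t)-\varphi(j)})$. This is $o(\mu)$ by Fact~\ref{fact:phi}. By Markov's inequality, a.a.s.\ all but $o(\mu)$ of the $t$-cliques give edges of $\cH$. Consequently, $N=(1+o(1))\mu$ and $d=(1+o(1))D$.

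Finally, $\sum_F\deg_\cH(F)^2$ is at most $Nd$ plus the number of books. It is therefore at most $(1+o(1))N(d+d^2)\le3Nd^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}}

Recall that $m=K(r-1)+1$, and set
\[
\delta\coloneqq\frac{1}{12K^2m^2\binom mr},\qquad\eps\coloneqq\frac{\delta}{2m}.
\]
Take $d_0\ge1$ from Theorem~\ref{thm:containers} and $c_1$ from Lemma~\ref{lem:linear}. By monotonicity, we may assume that $p=c_1n^{-1/\alpha}$. Fix an outcome of $\Gk$ that satisfies Lemma~\ref{lem:linear}, and fix containers for $\cH$. From now on, only the lists are random.

In a colouring with no monochromatic $t$-clique, each colour class is independent in $\cH$. So if such a colouring can be chosen from the lists, there are containers $A_1,\dotsc,A_m$ such that
\begin{equation}
\label{eq:cover}
\text{the list of every $F\in V(\cH)$ contains a colour $c$ with $F\in A_c$.}
\end{equation}
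We bound the probability of~\eqref{eq:cover} for a fixed sequence $A_1,\dotsc,A_m$.

At least $(1-\eps)e_\cH=(1-\eps)Nd/K$ edges have a vertex outside any given container. Thus $\sum_{F\notin A_c}\deg_\cH(F)\ge(1-\eps)Nd/K$ for each $c$. Let $Z$ be the set of vertices that lie outside at least $r$ of the $m$ containers. Summing over $c$, we obtain
\[
m(1-\eps)\frac{Nd}{K}\le(r-1)Nd+m\sum_{F\in Z}\deg_\cH(F).
\]
By the choice of $m$, and since $\eps m\le1/2$, this gives $\sum_{F\in Z}\deg_\cH(F)\ge Nd/(2Km)$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:linear} now yield
\[
|Z|\ge\frac{\bigl(Nd/(2Km)\bigr)^2}{3Nd^2}=\frac{N}{12K^2m^2}.
\]

For each $F\in Z$, at least one of the $\binom mr$ possible lists violates~\eqref{eq:cover}. As the lists are independent, \eqref{eq:cover} holds with probability at most
\[
\Bigl(1-\tbinom mr^{-1}\Bigr)^{|Z|}\le e^{-\delta N}.
\]
There are at most $e^{\eps mN}=e^{\delta N/2}$ sequences of containers. So the probability that the lists admit a colouring with no monochromatic $t$-clique is at most $e^{-\delta N/2}$, which tends to zero. \qed

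\subsection{Proof of Corollary~\ref{cor:small-s}}

By~\eqref{eq:inclusions} and Theorem~\ref{thm:zero}, we only need the $1$-statement for $\Ram(s,t,r)$. For $s=k$, it is proved in~\cite{ConGow16,FriRodSch10}.

Let $s<k$, so that $\varphi(t)=\varphi(s)=s$, and let $p=c_1n^{-1/\alpha}$. Fix an $r$-colouring of all $s$-subsets of $\{1,\dotsc,n\}$. By Ramsey's theorem and averaging, at least $\gamma n^t$ of the $t$-sets are monochromatic, where $\gamma=\gamma(s,t,r)>0$. The expected number $\lambda$ of those that are cliques of $\Gk$ is at least $\gamma c_1^{\binom tk}n^s$.

The expected number of pairs of distinct $t$-cliques sharing an edge is
\[
O\Bigl(\sum_{k\le j<t}n^{2\varphi(t)-\varphi(j)}\Bigr)=o(n^s),
\]
by Fact~\ref{fact:phi}. By Janson's inequality~\cite[Section~2.2]{JanLucRuc00}, the probability that no monochromatic $t$-set is a clique is at most $e^{-(1-o(1))\lambda}$. There are at most $r^{n^s}$ colourings, so a union bound completes the proof when $c_1$ is large. \qed

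\begin{thebibliography}{99}

\bibitem{Alo00}
N.~Alon, \emph{Degrees and choice numbers}, Random Structures Algorithms \textbf{16} (2000), 364--368.

\bibitem{AloBucKalKupSza21}
N.~Alon, M.~Buci\'c, T.~Kalvari, E.~Kuperwasser, and T.~Szab\'o, \emph{List Ramsey numbers}, J. Graph Theory \textbf{96} (2021), 109--128.

\bibitem{BalMorSam15}
J.~Balogh, R.~Morris, and W.~Samotij, \emph{Independent sets in hypergraphs}, J. Amer. Math. Soc. \textbf{28} (2015), 669--709.

\bibitem{Con26}
D.~Conlon, \emph{Combinatorial theorems relative to sparse sets}, arXiv:2608.01525.

\bibitem{ConGow16}
D.~Conlon and W.~T. Gowers, \emph{Combinatorial theorems in sparse random sets}, Ann. of Math. (2) \textbf{184} (2016), 367--454.

\bibitem{FriRodSch10}
E.~Friedgut, V.~R\"odl, and M.~Schacht, \emph{Ramsey properties of random discrete structures}, Random Structures Algorithms \textbf{37} (2010), 407--436.

\bibitem{JanLucRuc00}
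S.~Janson, T.~\L uczak, and A.~Ruci\'nski, \emph{Random graphs}, John Wiley \& Sons, 2000.

\bibitem{KupSam}
E.~Kuperwasser and W.~Samotij, \emph{The list-Ramsey threshold for families of graphs}, arXiv preprint, 2023.

\bibitem{Lov70}
L.~Lov\'asz, \emph{A generalization of K\H{o}nig's theorem}, Acta Math. Acad. Sci. Hungar. \textbf{21} (1970), 443--446.

\bibitem{Lov79}
L.~Lov\'asz, \emph{Combinatorial problems and exercises}, North-Holland, 1979.

\bibitem{LucRucVoi92}
T.~\L uczak, A.~Ruci\'nski, and B.~Voigt, \emph{Ramsey properties of random graphs}, J. Combin. Theory Ser. B \textbf{56} (1992), 55--68.

\bibitem{NenPerSkoSte17}
R.~Nenadov, Y.~Person, N.~\v{S}kori\'c, and A.~Steger, \emph{An algorithmic framework for obtaining lower bounds for random Ramsey problems}, J. Combin. Theory Ser. B \textbf{124} (2017), 1--38.

\bibitem{NenSte16}
R.~Nenadov and A.~Steger, \emph{A short proof of the random Ramsey theorem}, Combin. Probab. Comput. \textbf{25} (2016), 130--144.

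\bibitem{NesRod77}
J.~Ne\v{s}et\v{r}il and V.~R\"odl, \emph{Partitions of finite relational and set systems}, J. Combin. Theory Ser. A \textbf{22} (1977), 289--312.

\bibitem{Ram30}
F.~P. Ramsey, \emph{On a problem of formal logic}, Proc. London Math. Soc. (2) \textbf{30} (1930), 264--286.

\bibitem{RodRuc93}
V.~R\"odl and A.~Ruci\'nski, \emph{Lower bounds on probability thresholds for Ramsey properties}, Combinatorics, Paul Erd\H{o}s is eighty, Vol.~1, J\'anos Bolyai Math. Soc., 1993, pp.~317--346.

\bibitem{RodRuc95}
V.~R\"odl and A.~Ruci\'nski, \emph{Threshold functions for Ramsey properties}, J. Amer. Math. Soc. \textbf{8} (1995), 917--942.

\bibitem{SaxTho15}
D.~Saxton and A.~Thomason, \emph{Hypergraph containers}, Invent. Math. \textbf{201} (2015), 925--992.

\end{thebibliography}

\end{document}
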